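\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{int}

\title{Non-linear finite group actions on symplectic $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group of symplectomorphisms of the standard $\R^4$.
When the action is linear outside a compact set, Gromov's theory of
pseudo-holomorphic curves \cite{gromov85} can be used to linearize it
\cite{chen09,cp22}. Whether this is possible without any condition at infinity
is the four-dimensional case, for finite groups, of a question attributed to
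Eliashberg (see \cite{kz18,lms93}). In high dimensions there are
counterexamples obtained as cotangent lifts \cite{lms93}, but that construction
gives nothing on $\R^4$. We show that the answer in dimension four is negative,
even if one only asks for a topological linearization. There are continuum many
non-conjugate symplectomorphisms of $\R^4$ of each finite order $m \geq 2$, and
continuum many anti-symplectic involutions, all with knotted fixed planes.
Every finite subgroup of $U(2)$ which does not act freely on $S^3$ has a
non-linear action. The examples are increasing unions of invariant
one-handlebodies. Between these we insert symplectic balls which are not
invariant, and a theorem of McDuff \cite{mcduff91} then identifies the union
with $\R^4$.
\end{abstract}
\maketitle

Let $\omega$ be the standard symplectic form on $\R^4 = \C^2$, and $G$ a finite
group of unitary or anti-unitary transformations. Thus $g^*\omega =
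\eps(g)\omega$ for a character $\eps: G \to \{\pm 1\}$. We call a smooth action
of $G$ on a symplectic manifold \emph{compatible} if each $g$ multiplies the
symplectic form by $\eps(g)$. For $G \subset U(2)$ this just means that the
action is symplectic. Since $G \subset SO(4)$, the fixed space of an element
$g \neq 1$ is either zero or a real two-plane. Such a plane, which is complex or
Lagrangian, will be called a \emph{mirror}. So $G$ has a mirror unless it acts
freely on $S^3$. For any $G$-space $X$, we write $X^\circ$ for the set of points
with trivial stabilizer.

\begin{theorem} \label{th:main}
If $G$ has a mirror, there is a compatible action of $G$ on $(\R^4,\omega)$
which agrees with the given linear action near the origin, and for which
$\pi_1((\R^4)^\circ)$ is not finitely generated. No homeomorphism conjugates
this action to a linear one.
\end{theorem}

For cyclic groups the fundamental group also tells many such actions apart:

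\begin{corollary} \label{th:many}
For each $m \geq 2$ there are continuum many symplectomorphisms of
$(\R^4,\omega)$ of order $m$, none topologically conjugate to another or to a
linear map. The same holds for anti-symplectic involutions. The fixed point
sets are knotted planes, symplectic in the first case and Lagrangian in the
second.
\end{corollary}

The knotting takes place at infinity, as the linearization results in
\cite[Section 2]{chen09} and \cite[Section 3.4]{cp22} lead one to expect. It can
be concentrated at a point instead. This shows that those results fail as soon
as one allows a single Lipschitz singularity:

\begin{theorem} \label{th:wild}
If $G$ has a mirror, it acts on $\R^4$ by bi-Lipschitz homeomorphisms fixing
the origin, with the following properties. The action is smooth and compatible
on $\R^4 \setminus \{0\}$, and linear outside a compact set. It is a uniform
limit of conjugates of the linear action by compactly supported Hamiltonian
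diffeomorphisms. It is not topologically conjugate to a linear action on any
neighbourhood of the origin.
\end{theorem}

All three results come from iterating an equivariant embedding of a
one-handlebody $V$ into itself. The image winds around the fixed point set, but
lies in a symplectic ball once the group is forgotten. The topological pattern
is that of Whitehead's manifold \cite{whitehead35}, whose product with a line is
$\R^4$ \cite{mcmillan61}. Outside symplectic geometry, wild and knotted fixed
point sets go back to Bing \cite{bing52} and Giffen \cite{giffen66}.

By a \emph{symplectic ball} we mean a symplectically embedded closed round ball
$B^4(r) \subset \R^4$. McDuff \cite{mcduff91} proved that for $r < R$ the space
of symplectic embeddings $B^4(r) \to \Int B^4(R)$ is connected. By isotopy
extension, this has the following consequence.
\begin{itemize}
\item[(M)] Any symplectic embedding $B^4(r) \to \Int B^4(R)$ is the restriction
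of a compactly supported Hamiltonian diffeomorphism of $\Int B^4(R)$.
\end{itemize}

To define $V$, fix a mirror $P$ and an orientation of $P^\perp$. The subgroup
$H \subset G$ which fixes $P$ pointwise is generated by the rotation about $P$
through an angle $2\pi/m$, for some $m \geq 2$. Let $D_0$ and $D_1$ be copies of
$B^4(1)$, with centres $v_0$ and $v_1$, acted on by $G$ and $H$ respectively.
Their radial Liouville forms extend uniquely to a form $\lambda$ on
\[
D_0 \sqcup (G \times_H D_1)
\]
with $g^*\lambda = \eps(g)\lambda$. Choose one point of $\partial D_0$ and one
of $\partial D_1$, both with trivial stabilizer, and join them by a thin
Weinstein one-handle \cite{weinstein91}. For each $g \neq 1$, attach a copy of
this handle at the $g$-translates of the two points, with its Liouville form
multiplied by $\eps(g)$. The result is a compact connected symplectic manifold
$(V,\omega = d\lambda)$ with a compatible $G$-action. The Liouville vector field
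is invariant and points outwards along $\partial V$. Its backward flow gives
equivariant embeddings $\sigma_t: V \to V$, $t \geq 0$, with
\begin{equation} \label{eq:flow}
\sigma_t^*\omega = e^{-t}\omega, \qquad
\bigcap_{t \geq 0} \sigma_t(V) = \Gamma := \bigcup_{g \in G} g\alpha([0,1]).
\end{equation}
Here $\alpha: [0,1] \to \Int V$ is the smooth arc from $v_0$ to $v_1$ made up of
two radii and the core of the first handle. The graph $\Gamma$ has the vertices
$v_0$ and $gv_1$, and its edges are permuted freely by $G$.

Put $Q = V^\circ/G$ and $A = \pi_1(D_0^\circ/G)$, using a base point $b$ on
$\alpha$ close to $v_0$. Let $y \in \pi_1(Q)$ be the loop which follows $\alpha$
almost to $v_1$, rotates about $P \subset D_1$ through $2\pi/m$, and returns
along the image of $\alpha$ in $Q$.

We need one more loop. Let $U \subset D_0$ be the open ball of radius $1/2$, and
choose a point $c \in P \cap U$, $c \neq v_0$, which lies on no other mirror.
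Its stabilizer is $H$. Near the vertices of $\Gamma$ there is therefore an
equivariant symplectic embedding $f$ into $U$, determined by
\begin{equation} \label{eq:germ}
f(z) = z \;\text{ near } v_0 \in D_0, \qquad
f(z) = z + c \;\text{ near } v_1 \in D_1.
\end{equation}
Choose a path $\beta_0: [0,1] \to U$ which agrees with $f \circ \alpha$ near
both ends and maps $(0,1)$ to $U^\circ$. This is possible because mirrors have
codimension two. We may assume that $\beta_0$ agrees with $\alpha$ until it has
passed $b$. Let $x \in A$ be the loop which follows $\beta_0$ almost to $c$,
rotates about $P$ through $2\pi/m$, and returns.

\begin{lemma} \label{th:group}
$\pi_1(Q)$ is the free product $A * \langle y \rangle$, with $y$ of infinite
order. The boundary $\partial Q$ is connected, and $\pi_1(\partial Q) \to
\pi_1(Q)$ is an isomorphism. For $n \neq 0$, the endomorphism $\theta_n$ of
$\pi_1(Q)$ defined by
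\[
\theta_n|A = \id, \qquad \theta_n(y) = y^n x y^{-n}
\]
is injective and not surjective.
\end{lemma}

\begin{proof}
The spaces $D_0^\circ/G$ and $D_1^\circ/H$ are products of their connected
boundaries with $(0,1]$, and the second is homotopy equivalent to a circle.
One obtains $Q$ by joining them with a single one-handle, and $\partial Q$ is
the connected sum of their boundaries. The first two assertions follow from van
Kampen's theorem.

The mirrors meet $\partial D_0$ in a link, and $x^m \in \pi_1(D_0^\circ) \subset
A$ is a meridian of one of its components. Hence $x$ has infinite order. It
follows that $\theta_n$, which replaces each syllable $y^k$ by $y^n x^k y^{-n}$,
takes nontrivial reduced words to nontrivial reduced words. Its image lies in
the normal closure of $A$, which does not contain $y$.
\end{proof}

\begin{lemma} \label{th:engulf}
Let $M$ be a symplectic four-manifold without boundary, $O \subset M$ an open
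subset, and $\Delta \subset M$ a finite graph whose edges are smoothly embedded
closed arcs. Assume that the vertices lie in $O$, and that each edge is
homotopic rel endpoints to a path in $O$. Then there is a compactly supported
Hamiltonian diffeomorphism $\phi$ of $M$, equal to the identity near the
vertices, such that $\phi(\Delta) \subset O$.
\end{lemma}

This is a form of Gromov's $h$-principle for subcritical isotropic embeddings
\cite{gromov86}; compare the version for curves in \cite{bhs18}. A direct proof
is given after the proofs of the main results.

\begin{lemma} \label{th:embed}
For every $n \in m\Z$ there are an equivariant embedding $E: V \to V$ and a
symplectic ball $B \subset \Int V$ centred at $v_0$, such that
\begin{enumerate}
\item[(a)] $E^*\omega = \kappa\,\omega$ for some $0 < \kappa \leq 1/2$, and
$E(v_0) = v_0$;
\item[(b)] $E(V) \subset \Int B$;
\item[(c)] $E$ induces $\theta_n$ on $\pi_1(Q)$, where base points are
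identified along $\alpha$.
\end{enumerate}
For $n = 0$ one can arrange that $E(V) \subset U$.
\end{lemma}

\begin{proof}
Because $m$ divides $n$, the class $y^n$ lifts to a loop in $V^\circ$ based at
$b$. This loop follows $\alpha$, goes $n/m$ times around $P$ inside $D_1$, and
comes back. In particular it is contractible in $\Int V$. Insert it into
$\beta_0$ at the point $b$, and call the new path $\beta$. After a small
perturbation away from the ends, we may assume that $\beta$ is smooth and that
$\beta|(0,1)$ projects to an injective immersion in the four-manifold $\Int Q$.
For $n = 0$ we can keep $\beta$ inside $U$. Setting $f(g\alpha(s)) = g\beta(s)$
extends \eqref{eq:germ} to an equivariant injective map on $\Gamma$.

Next we extend $f$ symplectically to a neighbourhood of $\alpha$. The stabilizer
of a nonzero vector in $Sp(4,\R)$ is connected. Hence there is a symplectic
bundle isomorphism $\alpha^*TV \to \beta^*TV$ which takes $\alpha'$ to $\beta'$
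and agrees with $df$ near the ends. Realize it by a diffeomorphism $f_1$ between
neighbourhoods of the two arcs, equal to $f$ near $v_0$ and $v_1$. The closed
form $f_1^*\omega - \omega$ vanishes at all points of $\alpha$, and identically
near its ends. Integration along the fibres of a thin tubular neighbourhood
gives a primitive with the same two properties. Moser's argument therefore
corrects $f_1$ to a symplectic map $f$, without changing it on $\alpha$ or near
the ends.

Near the edge $g\alpha$ use the map $gfg^{-1}$, which is symplectic whatever the
sign $\eps(g)$. Sufficiently small neighbourhoods of different edges overlap
only near the vertices, where these maps agree. We obtain an equivariant local
symplectomorphism $f$ defined near $\Gamma$. It is injective on the compact set
$\Gamma$, and hence embeds an invariant neighbourhood of $\Gamma$.

Each edge $g\beta$ of $f(\Gamma)$ is homotopic rel endpoints, in $\Int V$, to
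the path $g\beta_0$ in $U$. Lemma \ref{th:engulf} provides a Hamiltonian
diffeomorphism $\phi$ of $\Int V$ which fixes $v_0$ and moves $f(\Gamma)$ into
$U$. No equivariance is required of $\phi$. Put
\[
B = \phi^{-1}(\overline{U}), \qquad E = f \circ \sigma_t .
\]
By \eqref{eq:flow}, for large $t$ the map $E$ is defined and satisfies (a), (b)
and the statement about $n = 0$.

For large $t$, $f$ is the identity on $\sigma_t(D_0)$, so $E$ induces the
identity on $A$. The loop $\sigma_t(y)$ still follows $\alpha$ and rotates about
$P$ close to $v_1$. Its image under $f$ follows $\beta$ and rotates about $P$
close to $c$. By the choice of $\beta$, that loop represents $y^n x y^{-n}$.
This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take any sequence $n_1, n_2, \dots$ of nonzero multiples of $m$, and let $E_k$,
$\kappa_k$, $B_k$ be given by Lemma \ref{th:embed} for $n = n_k$. Let $V_k$ be a
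copy of $V$ with the symplectic form $(\kappa_1 \cdots
\kappa_{k-1})^{-1}\omega$. Then
\[
V_1 \xrightarrow{\;E_1\;} V_2 \xrightarrow{\;E_2\;} V_3 \longrightarrow \cdots
\]
is a sequence of equivariant symplectic embeddings, each into the interior of
its target. The union $X$ is a symplectic manifold without boundary, carrying a
compatible $G$-action. Regard $B_k$ as a subset of $V_{k+1}$, and put $B_0 =
\overline{U} \subset V_1$. In $X$ we have
\begin{equation} \label{eq:nested}
B_{k-1} \subset V_k \subset \Int B_k \qquad (k \geq 1).
\end{equation}
So $X$ is exhausted by the symplectic balls $B_k$. Their radii $r_k =
\frac12(\kappa_1 \cdots \kappa_k)^{-1/2}$ tend to infinity.

We choose symplectic parametrizations $j_k: B^4(r_k) \to B_k$ inductively,
starting with the tautological $j_0$, which is equivariant. Given $j_{k-1}$ and
any symplectic parametrization $j$ of $B_k$, apply (M) to $j^{-1} \circ
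j_{k-1}$. Composing $j$ with the resulting diffeomorphism gives a $j_k$ which
extends $j_{k-1}$. Together, the $j_k$ form a symplectomorphism $(\R^4,\omega)
\to X$. Use it to transfer the action to $\R^4$. The transferred action is
compatible, and on $B^4(1/2)$ it is the given linear one.

By Lemma \ref{th:embed}(c),
\begin{equation} \label{eq:limit}
\Pi := \pi_1(X^\circ/G) = \varinjlim \Big( \pi_1(Q)
\xrightarrow{\theta_{n_1}} \pi_1(Q) \xrightarrow{\theta_{n_2}} \cdots \Big).
\end{equation}
Lemma \ref{th:group} shows that $\Pi$ is the union of a strictly increasing
sequence of subgroups, so it is not finitely generated. The space $X^\circ$ is
connected, since the other points of $X$ form a finite union of submanifolds of
codimension at least two. Its fundamental group has finite index in $\Pi$, and
is not finitely generated either. For a linear action, on the other hand, the
points with trivial stabilizer form the complement of finitely many linear
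subspaces, and this has the homotopy type of a finite complex.
\end{proof}

\begin{proof}[Proof of Corollary \ref{th:many}]
Let $G$ be generated by $(z_1,z_2) \mapsto (e^{2\pi i/m}z_1,z_2)$, or by complex
conjugation, in which case $m = 2$. Then $H = G$ and $A = \langle x \rangle$.
The fixed point set of $V$ consists of the two discs $P \cap D_0$ and $P \cap
D_1$, and $E_k$ maps both into the interior of the first. Hence the fixed point
set of $X$ is an increasing union of discs, each in the interior of the next,
and so is a plane. It is knotted because its complement $X^\circ$ has non-cyclic
fundamental group. By \eqref{eq:limit},
\[
\Pi = \langle\, x, y_1, y_2, \dots \mid
y_k = y_{k+1}^{n_k}\, x\, y_{k+1}^{-n_k} \,\rangle .
\]
The characters of $\Pi$ send all generators to one and the same $\zeta \in
\C^*$. Write $\C_\zeta$ for the corresponding module, and assume that $\zeta
\neq 1$.

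On the free group $\pi_1(Q) = \langle x,y \rangle$, each class in
$H^1(\pi_1(Q);\C_\zeta)$ is represented by a unique crossed homomorphism $u$
with $u(x) = 0$. The value $u(y)$ is arbitrary, so the cohomology is
one-dimensional. One computes
\[
u(y^n x y^{-n}) = (1-\zeta)\,u(y^n) = (1-\zeta^n)\,u(y).
\]
The group $H_1(\pi_1(Q);\C_\zeta)$ is dual to $H^1(\pi_1(Q);\C_{1/\zeta})$. It
is therefore one-dimensional, and $\theta_n$ acts on it by zero exactly when
$\zeta^n = 1$. Homology commutes with direct limits, and we conclude that
\begin{equation} \label{eq:homology}
H_1(\Pi;\C_\zeta) = 0 \quad\Longleftrightarrow\quad
\zeta^{n_k} = 1 \text{ for infinitely many } k.
\end{equation}
Now let $S$ be any nonempty set of primes not dividing $m$. Take $n_k = mp_k$,
where $(p_k)$ is a sequence in $S$ which contains each element infinitely often.
If $\zeta$ has prime order $p \nmid m$, then by \eqref{eq:homology}
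$H_1(\Pi;\C_\zeta)$ vanishes if and only if $p \in S$. Thus $S$ can be read off
from the abstract group $\Pi$, which is an invariant of topological conjugacy.
\end{proof}

To prove Theorem \ref{th:wild} we iterate a single embedding inwards, and
collapse the intersection of the images to a point. Collapsing an invariant set
in order to produce a Hamiltonian homeomorphism is an idea of Buhovsky,
Humili\`ere and Seyfaddini \cite{bhs18}, who applied it to a tree.

\begin{proof}[Proof of Theorem \ref{th:wild}]
Use the case $n = 0$ of Lemma \ref{th:embed}, and multiply the symplectic form
of $V$ by a constant, to identify $V$ with a domain in $(\R^4,\omega)$. Then
$v_0 = 0$, and the action on $V$ is the restriction of the linear one. Let $E$,
$\kappa$ and $B$ be given by the same lemma for $n = m$. We have $E^{k+1}(V)
\subset \Int E^k(B)$ and $E^k(B) \subset \Int E^k(V)$, so that
\[
Z = \bigcap_k E^k(B) = \bigcap_k E^k(V)
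\]
is a compact $G$-invariant set.

Let $\delta: B \to B$ be multiplication by $\sqrt{\kappa}$ in the coordinates of
the symplectic ball. By (M), applied to $E \circ \delta^{-1}: \delta(B) \to \Int
B$, there is a Hamiltonian diffeomorphism $\psi$ supported in $\Int B$ such that
$\psi \circ E = \delta$ on $B$. Extend $\psi_i = \delta^i \psi \delta^{-i}$ from
$\delta^i(B)$ to $\R^4$ by the identity, and put
\[
\Theta_0 = \id, \qquad \Theta_k = \psi_{k-1} \circ \cdots \circ \psi_0 .
\]
On $B$ we have $\Theta_{k+1} \circ E = \delta \circ \Theta_k$, and hence
$\Theta_k \circ E^k = \delta^k$. It follows that for $l \geq k$, the map
$\Theta_l$ agrees with $\Theta_k$ outside $E^k(B)$ and takes $E^k(B)$ onto
$\delta^k(B)$. Therefore the $\Theta_k$ converge uniformly to a map $\Theta$
which sends $Z$ to the origin and restricts to a symplectomorphism $\R^4
\setminus Z \to \R^4 \setminus \{0\}$. It is the identity outside $B$, and
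satisfies $\Theta \circ E = \delta \circ \Theta$ on $B$.

For $g \in G$ define $\hat g = \Theta g \Theta^{-1}$ on $\R^4 \setminus \{0\}$,
and $\hat g(0) = 0$. This is an action of $G$. It is smooth and compatible away
from the origin, and linear outside $V$. The sets $N_k = \Theta(E^k(V)) =
\Theta_k(E^k(V))$ satisfy $\delta^k(B) \subset N_k \subset \delta^{k-1}(B)$ for
$k \geq 1$, so they form a neighbourhood basis of the origin. The maps $\hat g$
and $\Theta_k g \Theta_k^{-1}$ both preserve $N_k$, and agree outside it. Hence
$\hat g$ is the uniform limit of the $\Theta_k g \Theta_k^{-1}$, and in
particular is continuous. Since $E$ is equivariant, $\hat g$ commutes with
$\delta$ on $N_1$. The images of the compact set $N_1 \setminus \Int N_2$ under
the powers of $\delta$ cover $N_1 \setminus \{0\}$, so the derivative of $\hat
g$ is bounded there, and consequently on all of $\R^4 \setminus \{0\}$. Thus
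every $\hat g$ is Lipschitz, and so is its inverse.

It remains to exclude a linearization near the origin. Write $Q_k = E^k(Q)
\subset Q$, and let $Q_k'$ be the complement of $(Z \cap V^\circ)/G$ in $Q_k$.
Each shell $Q_l \setminus \Int Q_{l+1}$ is connected, because $Q_l$ and
$\partial Q_{l+1}$ are. Their union over $l \geq k$ is $Q_k'$, which is
therefore connected. It contains $\partial Q_k$, so Lemma \ref{th:group} shows
that $\pi_1(Q_k') \to \pi_1(Q_k)$ is onto, for any base point.

Suppose that the action were topologically linear near the origin. Using round
balls in the linearizing chart, we could find invariant neighbourhoods $W_1$,
$W_2$ of the origin and an integer $k$ with
\[
W_2 \subset N_{k+1} \subset N_k \subset W_1 \subset N_0,
\]
such that $W_2^\circ/G \to W_1^\circ/G$ is a homotopy equivalence. By means of
$\Theta^{-1}$ we get inclusions
\[
W_2^\circ/G \subset Q_{k+1}' \subset Q_k' \subset W_1^\circ/G \subset Q .
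\]
Take a base point in the smallest of these spaces. The fundamental groups of the
first and fourth spaces have the same image in $\pi_1(Q)$, and hence so do those
of the two spaces between them. Thus $\pi_1(Q_{k+1})$ and $\pi_1(Q_k)$ have the
same image in $\pi_1(Q)$. But by Lemmas \ref{th:group} and \ref{th:embed}(c),
the map $\pi_1(Q_k) \to \pi_1(Q)$ is injective, while $\pi_1(Q_{k+1}) \to
\pi_1(Q_k)$ is not onto. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{th:engulf}]
It is enough to move one edge $\gamma: [0,1] \to M$ into $O$, while fixing a
neighbourhood of the vertices and the union $\Delta'$ of all vertices and all
other edges. In a four-manifold, a generic one-parameter family of arcs consists
of embeddings and misses any given graph. Hence, for small $\eta > 0$, there is
a smooth isotopy of embedded arcs $\gamma_s$, $0 \leq s \leq 1$, with the
following properties: $\gamma_0 = \gamma$; the arc $\gamma_1$ lies in $O$; the
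isotopy is stationary on $[0,\eta] \cup [1-\eta,1]$; and $\gamma_s((0,1))$ is
disjoint from $\Delta'$. Let $a(s)$ be the symplectic area swept out up to time
$s$. We will cancel this area by coiling up a short stationary piece of the arc.

Choose a Darboux chart $W = (-d,d)^4 \subset O$ centred at $\gamma(\eta/2)$,
with $\omega = dq \wedge dp + du \wedge dv$, whose closure misses $\Delta'$ and
which meets every $\gamma_s$ exactly in the $q$-axis. Take a nonzero compactly
supported smooth function $\chi: (-d,d) \to [0,d/2]$. For $N > 0$ and
$|b_1|,|b_2| \leq 1$, replace the $q$-axis by the curve
\begin{equation} \label{eq:coil}
q \longmapsto
\big(q,\; 0,\; b_1\chi(q)\cos Nq,\; b_2\chi(q)\sin Nq\big).
\end{equation}
This is a graph over the axis and stays in $W$, so the modified arcs are still
embedded. The integral of $u\,dv - p\,dq$ along \eqref{eq:coil} is $b_1b_2I$,
where
\[
I = \frac{N}{2}\int \chi^2\,dq .
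\]
Fix $N$ so large that $I > \max_s |a(s)|$. Starting from $\gamma$, first
increase $b_1$ from $0$ to $1$ with $b_2 = 0$. This sweeps out no area. Then
follow the isotopy $\gamma_s$, taking $b_1 = 1$ and $b_2 = \pm a(s)/I$, with the
sign for which the two contributions to the area cancel. After reparametrizing
time, we have a smooth isotopy $\tilde\gamma_s$ from $\gamma$ to an arc in $O$.
It is stationary near the ends, its open arcs miss $\Delta'$, and
\[
\int_0^1 \omega(\partial_s\tilde\gamma_s, \partial_t\tilde\gamma_s)\,dt = 0
\qquad \text{for every } s.
\]
The integrand therefore has a primitive $h_s(t)$ which vanishes near $t = 0$ and
near $t = 1$. Using tubular neighbourhoods, choose a smooth family of functions
$H_s$ on $M$ such that
\[
H_s(\tilde\gamma_s(t)) = h_s(t), \qquad
(dH_s)_{\tilde\gamma_s(t)} = \omega(\partial_s\tilde\gamma_s(t), \,\cdot\,).
\]
The two conditions are consistent by the definition of $h_s$. The prescribed
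one-jet vanishes near the ends of the arc, so the $H_s$ can be taken to have
support in a compact subset of $M \setminus \Delta'$. Their Hamiltonian flow
carries $\gamma$ to $\tilde\gamma_s$, and its time-one map has the required
properties.
\end{proof}

\begin{remark}
Multiplying the symplectic examples by the trivial action on $\R^{2n-4}$ leaves
$\pi_1(X^\circ/G)$ unchanged. So for all $m,n \geq 2$ there are continuum many
topologically distinct symplectomorphisms of order $m$ of the standard
$\R^{2n}$. In dimension four, our results leave out exactly the groups which act
freely on $S^3$. The construction needs a fixed surface for the one-handles to
wind around, and it says nothing about these groups. In particular, we do not
know whether a symplectic involution of $\R^4$ with a single fixed point must be
symplectically conjugate to $-\id$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bing52}
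R.~H. Bing, \emph{A homeomorphism between the 3-sphere and the sum of two solid
horned spheres}, Ann. of Math. \textbf{56} (1952), 354--362.

\bibitem{bhs18}
L.~Buhovsky, V.~Humili\`ere, and S.~Seyfaddini, \emph{A $C^0$ counterexample to
the Arnold conjecture}, Invent. Math. \textbf{213} (2018), 759--809.

\bibitem{cp22}
P.~Chakravarthy and M.~Pinsonnault, \emph{Centralizers of Hamiltonian circle
actions on rational ruled surfaces}, arXiv:2202.08255.

\bibitem{chen09}
W.~Chen, \emph{Group actions on 4-manifolds: some recent results and open
questions}, arXiv:0912.2662.

\bibitem{giffen66}
C.~H. Giffen, \emph{The generalized Smith conjecture}, Amer. J. Math.
\textbf{88} (1966), 187--198.

\bibitem{gromov85}
M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent.
Math. \textbf{82} (1985), 307--347.

\bibitem{gromov86}
M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

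\bibitem{kz18}
Y.~Karshon and F.~Ziltener, \emph{Hamiltonian group actions on exact symplectic
manifolds with proper momentum maps are standard}, Trans. Amer. Math. Soc.
\textbf{370} (2018), 1409--1428.

\bibitem{lms93}
E.~Lerman, R.~Montgomery, and R.~Sjamaar, \emph{Examples of singular reduction},
Symplectic geometry, London Math. Soc. Lecture Note Ser., vol. 192, Cambridge
Univ. Press, 1993, pp.~127--155.

\bibitem{mcduff91}
D.~McDuff, \emph{Blow ups and symplectic embeddings in dimension 4}, Topology
\textbf{30} (1991), 409--421.

\bibitem{mcmillan61}
D.~R. McMillan, Jr., \emph{Cartesian products of contractible open manifolds},
Bull. Amer. Math. Soc. \textbf{67} (1961), 510--514.

\bibitem{weinstein91}
A.~Weinstein, \emph{Contact surgery and symplectic handlebodies}, Hokkaido Math.
J. \textbf{20} (1991), 241--251.

\bibitem{whitehead35}
J.~H.~C. Whitehead, \emph{A certain open manifold whose group is unity}, Quart.
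J. Math. \textbf{6} (1935), 268--279.

\end{thebibliography}

\end{document}
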